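# A short proof of the two-solution theorem for the critical cubic Schrödinger system in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Luo, Yang and Zou on a Sobolev critical Schrödinger system with prescribed masses. The theorem gives a ground state and a mountain pass solution, and describes both as the masses vanish. Our proof rests on one observation: under the operation $(u,v)\mapsto\sqrt{u^2+v^2}$, masses add and the energy is subadditive. The proof works for every coupling $\beta>0$ and does not need comparable masses. It also shows that the limit originally stated for the second solution is incorrect for small $\beta$, and gives the correct one.

## 1. Introduction

### The theorem

Let $\mu_i,\alpha_i,a_i,\beta>0$, $2<p<3$ and $q=p-2$. We seek $u=(u_1,u_2)\in H^1(\mathbb R^4,\mathbb R^2)$ and $\lambda_1,\lambda_2\in\mathbb R$ such that
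$$
-\Delta u_i+\lambda_iu_i=\mu_iu_i^3+\beta u_j^2u_i+\alpha_i|u_i|^{p-2}u_i,\qquad \|u_i\|_2=a_i,\qquad \{i,j\}=\{1,2\}. \tag{1}
$$
Put $F(\xi)=\mu_1\xi_1^4+2\beta\xi_1^2\xi_2^2+\mu_2\xi_2^4$ and
$$
A(u)=\int|\nabla u|^2,\qquad B(u)=\int F(u),\qquad C(u)=\frac1p\sum_i\alpha_i\|u_i\|_p^p .
$$
The solutions are the critical points of $I=\frac12A-\frac14B-C$ on $\mathcal T=\{u:\|u_i\|_2=a_i,\ i=1,2\}$. A *ground state* is a solution of least energy. We call $u$ *symmetric* if its components are nonnegative, radial and nonincreasing.

The dilation $(t\star u)(x)=t\,u(\sqrt t\,x)$ preserves both masses, and
$$
\phi_u(t):=I(t\star u)=\tfrac12tA(u)-\tfrac14t^2B(u)-t^qC(u).
$$

Let $S$ and $G$ be the best constants in
$$
S\|f\|_4^2\le\|\nabla f\|_2^2,\qquad \|f\|_p^p\le G\|f\|_2^{4-p}\|\nabla f\|_2^{2q}.
$$
Let $U_\varepsilon(x)=2\sqrt2\,\varepsilon/(\varepsilon^2+|x|^2)$, and let $w$ be the positive radial $H^1$ solution of $-\Delta w+w=w^{p-1}$. Set
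$$
M=\max_{|e|=1}F(e),\qquad \Sigma=\frac{S^2}{M},\qquad R=\frac{2(3-p)}{4-p}\,\Sigma<\Sigma .
$$
Our only hypothesis is
$$
\alpha_1a_1^{4-p}+\alpha_2a_2^{4-p}\le\frac{p\,R^{3-p}}{2(4-p)G}. \tag{H}
$$
In the notation of [LYZ], $\Sigma=\mathcal S_{\mu_1,\mu_2,\beta}^2$ (see (2) below), $R=\rho_0^2$, and (H) is exactly the condition $T(a_1,a_2)\le\gamma_1$. As there, define
$$
V=\{u\in\mathcal T:A(u)<R\},\qquad \mathcal P^-=\{u\in\mathcal T:\phi_u'(1)=0>\phi_u''(1)\},
$$
$$
m^+=\inf_VI,\qquad m^-=\inf_{\mathcal P^-}I .
$$

**Theorem.** *Let $\beta>0$ and assume (H).*

**(a)** *The level $m^+$ is negative and is attained by a positive symmetric solution $u^+$. The ground states are exactly the minimizers of $I$ on $V$.*

**(b)** *The level $m^-$ is attained by a positive symmetric solution $u^-$, and $0<m^-<m^++\Sigma/4$. It is the mountain pass level: $m^-=\inf_\gamma\max I\circ\gamma$, over the paths in $\mathcal T$ from $V\cap\{I<0\}$ to $\{I<m^+\}$.*

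**(c)** *Every ground state $u$ is symmetric after one translation and changes of sign of its components. With this normalization, as $a=(a_1,a_2)\to0$,*
$$
\Big(\frac{L_i}{\alpha_i}\Big)^{-1/q}u_i\big(L_i^{-1/2}\,\cdot\,\big)\to w\ \text{ in }H^1,\qquad L_i=\Big(\frac{a_i^2\alpha_i^{2/q}}{\|w\|_2^2}\Big)^{\frac{p-2}{6-2p}} .
$$

**(d)** *As $a\to0$, $m^-\to\Sigma/4$. There are $\varepsilon_a>0$ such that, up to a subsequence,*
$$
\varepsilon_a u^-(\varepsilon_a\,\cdot\,)\to M^{-1/2}U_{\varepsilon_0}\,e\quad\text{in }D^{1,2}(\mathbb R^4,\mathbb R^2),
$$
*where $\varepsilon_0>0$ and $e$ is a unit vector with $e_1,e_2\ge0$ and $F(e)=M$.*

The constants in (d) are explicit. Let $\bar\mu=\max\{\mu_1,\mu_2\}$ and, when $\beta^2\ne\mu_1\mu_2$,
$$
k_1=\frac{\beta-\mu_2}{\beta^2-\mu_1\mu_2},\qquad k_2=\frac{\beta-\mu_1}{\beta^2-\mu_1\mu_2}.
$$
On the unit circle, $F$ is a quadratic polynomial in $e_1^2$ with leading coefficient $\mu_1+\mu_2-2\beta$. If $\beta>\bar\mu$ or $\beta<\min\mu_i$, its critical point is $e_1^2=k_1/(k_1+k_2)\in(0,1)$, with value $1/(k_1+k_2)$.

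- If $\beta>\bar\mu$, this point is the maximum. Then $\Sigma=(k_1+k_2)S^2$, and the limit in (d) is $(\sqrt{k_1}U_{\varepsilon_0},\sqrt{k_2}U_{\varepsilon_0})$.
- If $\beta\le\bar\mu$, then $F(\xi)\le\bar\mu|\xi|^4$ term by term, so $\Sigma=S^2/\bar\mu$. Unless $\mu_1=\mu_2=\beta$, the vector $e$ is a coordinate vector.

### Earlier work

The Theorem is the main result of Luo, Yang and Zou [LYZ, Theorems 1.2 and 1.3]. They state (b) and (d) for $\beta\notin[\min\mu_i,\bar\mu]$, and obtain both limit profiles under the extra assumption $a_1\sim a_2$.

One part of their statement must be corrected. For $\beta<\min\mu_i$ they also assert the limits $(k_1+k_2)S^2/4$ and $(\sqrt{k_1}U_{\varepsilon_0},\sqrt{k_2}U_{\varepsilon_0})$, using the identity $\Sigma=(k_1+k_2)S^2$. In that range $1/(k_1+k_2)$ is the *minimum* of $F$ on the circle. The identity therefore fails, and by (d) so do both limits. For example, if $\mu_1=\mu_2=2$ and $\beta=1$, the asserted limit of $m^-$ is $S^2/6$, whereas $m^-<S^2/8$. All other assertions of those two theorems are contained in the Theorem above.

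For the scalar equation, the ground state is due to Soave [So], and the second solution to Jeanjean–Le [JL] and Wei–Wu [WW]. The central step is the bound on $m^-$ in (b). It is obtained by adding a bubble to the ground state and controlling their interaction.

The proof in [LYZ] follows [WW]. It also uses the scalar theory to exclude semitrivial limits, the signs of the multipliers to recover the masses, and pointwise ODE bounds in the blow-up analysis. I know of no simpler proof of the theorem. Recent work on closely related systems [GHSZ, ZZZ] uses Palais–Smale sequences, and [GHSZ] singles out the cross terms of a critical coupling as a main difficulty.

### What is new

We replace the sum of two functions by
$$
(u\oplus v)_i=\sqrt{u_i^2+v_i^2}.
$$
The inequality $I(u\oplus v)\le I(u)+I(v)$ handles both main difficulties.

- With $v$ a concentrated bubble, it gives the bound on $m^-$, and there is no interaction term to estimate.
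- With $v$ widely spread, it excludes loss of mass and semitrivial limits at the same time.

The rest is direct minimization. We use no Palais–Smale sequences, no results on the scalar critical problem with prescribed mass, no information on the multipliers and no decay estimates.

Several ingredients are borrowed. The fibre maps come from [BS, So], and minimization over $L^2$-balls from [BM]; see [BdAS] for its use with mixed nonlinearities. Weighing the bubble's $L^p$ gain against its mass follows [BN, JL]. The gradient inequality for $\oplus$ is classical [LL, Theorem 7.8]. Shibata's coupled rearrangement has a similar subadditivity, which is applied to the local minimum level in [GHSZ].

### Classical facts used

**(F1)** $\|\nabla U_\varepsilon\|_2^2=\|U_\varepsilon\|_4^4=S^2$, and the nonnegative radial Sobolev optimizers are the multiples of the $U_\varepsilon$ [Ta]. Hardy's inequality in $\mathbb R^4$ reads $\int f^2/|x|^2\le\|\nabla f\|_2^2$.

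**(F2)** Schwarz rearrangement $u^*=(|u_1|^*,|u_2|^*)$ preserves the $L^r$ norms of the components, does not increase $\|\nabla u_i\|_2$, and does not decrease $\int u_1^2u_2^2$ [LL]. Hence $\phi_{u^*}\le\phi_u$. Radial $H^1$ functions embed compactly in $L^p$ [BL].

**(F3)** Solutions of (1) are $C^2$ and satisfy the Pohozaev identity $\phi_u'(1)=0$, by the standard arguments of [BK, BL]. A nonnegative nonzero component is positive, by the strong maximum principle.

The last two facts are needed only for (c).

**(F4)** On $\{\|f\|_2=\|w\|_2\}$, the functional $E(f)=\frac12\|\nabla f\|_2^2-\frac1p\|f\|_p^p$ has a negative minimum, and $w$ is its only nonnegative radial minimizer [CL, Kw].

**(F5)** Let $f,h\in H^1$ be nonnegative, with $\nabla f^*\ne0$ a.e. If $\|\nabla f\|_2=\|\nabla f^*\|_2$, then $f$ is a translate of $f^*$ [BZ]. If $\int(f^*)^2h^2=\int(f^*)^2(h^*)^2$, then $h=h^*$ [LL, Theorem 3.4].

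## 2. Three lemmas

**Lemma 1 (superposition).** *For $u,v\in H^1(\mathbb R^4,\mathbb R^2)$ we have $\|(u\oplus v)_i\|_2^2=\|u_i\|_2^2+\|v_i\|_2^2$. Under $\oplus$, the functional $A$ is subadditive, while $B$ and $C$ are superadditive. Hence $\phi_{u\oplus v}\le\phi_u+\phi_v$.*

*Proof.* The gradient of $\sqrt{f^2+h^2}$ is $(f\nabla f+h\nabla h)/\sqrt{f^2+h^2}$, read as $0$ where $f=h=0$. By Cauchy–Schwarz, its squared length is at most $|\nabla f|^2+|\nabla h|^2$. Next, $F$ is a quadratic form in $(\xi_1^2,\xi_2^2)$ with positive coefficients. Finally, $(x+y)^{p/2}\ge x^{p/2}+y^{p/2}$ for $x,y\ge0$. ∎

The same gradient inequality, applied to $|u|=\sqrt{u_1^2+u_2^2}$, gives
$$
B(u)\le M\int|u|^4\le\frac{M}{S^2}\Big(\int\big|\nabla|u|\big|^2\Big)^2\le\frac{A(u)^2}{\Sigma}. \tag{2}
$$
Equality holds for $u=U_1e$ with $|e|=1$ and $F(e)=M$, so $\Sigma$ is the best constant.

**Lemma 2 (Brezis–Lieb splitting).** *If $u_n\rightharpoonup u$ in $D^{1,2}$, $u_n\to u$ a.e. and $A(u_n-u)\to\ell$, then*
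$$
A(u_n)\to A(u)+\ell,\qquad \limsup B(u_n)\le B(u)+\ell^2/\Sigma .
$$

*Proof.* The first claim follows from weak convergence. Put $r_n=u_n-u$. A monomial of degree $j\in\{1,2,3\}$ in $r_n$ is bounded in $L^{4/j}$ and tends to $0$ a.e., hence weakly. Expanding $F(u+r_n)$ thus gives $B(u_n)=B(u)+B(r_n)+o(1)$. Apply (2) to $r_n$. ∎

We relax the constraint to
$$
\mathcal D=\{u\ne0:\ \|u_i\|_2\le a_i,\ i=1,2\},
$$
where one component may vanish. Put
$$
g(y)=\frac y2-\frac{y^2}{4\Sigma},\qquad \kappa=\frac Gp\big(\alpha_1a_1^{4-p}+\alpha_2a_2^{4-p}\big).
$$
The function $g$ has its unique maximum at $\Sigma$, with $g(\Sigma)=\Sigma/4$. Also $g(y)\ge y/4$ on $[0,\Sigma]$.

On $\mathcal D$ we have $C<\kappa A^q$. The inequality is strict because $\|\nabla u_i\|_2^2<A(u)$ for at least one $i$. Since $g(R)=R/(2(4-p))$, hypothesis (H) says precisely that $\kappa R^q\le g(R)$. Thus, on $\mathcal D$,
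$$
I>g(A)-\kappa A^q,\qquad\text{and in particular } I>0\text{ where }A=R. \tag{3}
$$
Define the dilation invariant functional $J(u)=\sup_{t>0}\phi_u(t)$ and the relaxed levels
$$
c^+=\inf\{I(u):u\in\mathcal D,\ A(u)\le R\},\qquad c^-=\inf_{\mathcal D}J .
$$
Both are finite by (3).

**Lemma 3 (fibres).** *For $u\in\mathcal D$, the function $\phi_u$ has exactly two critical points $s_u<t_u$, both nondegenerate. Moreover:*

1. *$\phi_u<0$ on $(0,s_u]$ and $s_uA(u)<R$. In particular $c^+<0$.*
2. *$J(u)=\phi_u(t_u)>0$ and $t_u<A(u)/B(u)$. The number $t_u$ is a smooth function of $(A(u),B(u),C(u))$.*
3. *$\phi_u\ge c^+$ on $(0,t_u]$.*
4. *Every path in $\mathcal D$ from $\{A\le R,\ I<0\}$ to $\{I<c^+\}$ contains a point where $I\ge c^-$.*

*Proof.* The derivative $\phi_u'(t)=\frac12A-\frac12tB-qt^{q-1}C$ is strictly concave and tends to $-\infty$ at $0$ and at $\infty$. It is positive somewhere, since $\phi_u(0)=0<\phi_u(R/A)$ by (3). So it has exactly two zeros, both simple, and $\phi_u$ decreases, increases, and then decreases.

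This gives 1 and 2, with smoothness coming from the implicit function theorem. It also gives 3, because $\phi_u\ge I(s_u\star u)\ge c^+$ on $(0,t_u]$.

For 4, note that $t_u>1$ at the start of the path. Otherwise $t_u\le1\le R/A$, and then $I(u)\ge\phi_u(R/A)>0$. At the end of the path, $t_u<1$ by 3. Hence $t_u=1$ somewhere, and there $I=J\ge c^-$. ∎

## 3. Existence: proof of (a) and (b)

Let $u_n\in\mathcal D$ be symmetric with $A(u_n)\le R$. Along a subsequence, $u_n$ converges weakly in $H^1$, strongly in $L^p$ and a.e. to a symmetric $u\in\mathcal D\cup\{0\}$, and $A(u_n-u)\to\ell$. By Lemma 2,
$$
\lim A(u_n)=A(u)+\ell,\qquad \liminf\phi_{u_n}(t)\ge\phi_u(t)+g(t\ell)\quad\text{for all }t>0. \tag{4}
$$

**Step 1: $c^+$ is attained.** By (F2) there is a symmetric minimizing sequence. In (4) we have $\ell\le R<\Sigma$, so $t=1$ gives $I(u)\le c^+<0$. Thus $u\ne0$, and $u^+:=u$ is a minimizer. By (3), $A(u^+)<R$.

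**Step 2: $c^-<c^++\Sigma/4$.** Fix a unit vector $e$ with $F(e)=M$. For small $\varepsilon$, let
$$
W=M^{-1/2}(U_\varepsilon-\varepsilon)_+\,e .
$$
Then, with $c>0$ independent of $\varepsilon$,
$$
A(W)\le\Sigma,\quad B(W)\ge\Sigma-O(\varepsilon^2),\quad C(W)\ge c\,\varepsilon^{4-p},\quad \|W\|_2^2=O(\varepsilon^2|\log\varepsilon|). \tag{5}
$$
The first bound is immediate. The second follows from $(y-\varepsilon)_+^4\ge y^4-4\varepsilon y^3$ and $\int U_\varepsilon^3=\varepsilon\int U_1^3$. The third holds because $U_\varepsilon-\varepsilon\ge1/\varepsilon$ for $|x|\le\varepsilon$. The fourth follows by integrating $U_\varepsilon^2$ over $\{|x|<2\}$, which contains the support of $W$.

To make room for the mass of $W$, define $\theta\in(0,1)$ by $\theta^2=1-4\|W\|_2^2/\min_ia_i^2$. Set
$$
\gamma(s)=(\theta u^+)\oplus(sW),\qquad 0\le s\le2 .
$$
By Lemma 1, this path lies in $\mathcal D$. It is continuous in $H^1$, by the gradient formula in that lemma and dominated convergence. Since $I(\theta u^+)=c^++O(1-\theta)$, Lemma 1 and (5) give, uniformly in $s$,
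$$
I(\gamma(s))\le I(\theta u^+)+I(sW)\le c^++\frac\Sigma4-\frac\Sigma4(s^2-1)^2-c\,s^p\varepsilon^{4-p}+O(\varepsilon^2|\log\varepsilon|).
$$
For small $\varepsilon$, the right side is less than $c^++\Sigma/4$ on all of $[0,2]$. Indeed, the term with $(s^2-1)^2$ dominates the error for $s\le\frac12$. The term with $\varepsilon^{4-p}$ dominates it for $s\ge\frac12$, because $4-p<2$.

Also, for small $\varepsilon$, $A(\gamma(0))\le R$, $I(\gamma(0))<0$ and $I(\gamma(2))<c^+$. Lemma 3(4) now proves the claim.

**Step 3: $c^-$ is attained.** By (F2) and dilation invariance, $J$ has a symmetric minimizing sequence with $A(u_n)=R$. Then (4) gives
$$
c^-\ge\phi_u(t)+g(t\ell)\qquad\text{for all }t>0 .
$$
If $u=0$, then $\ell=R$, and $t=\Sigma/\ell$ gives $c^-\ge\Sigma/4$. If $u\ne0$ and $t_u\ell\ge\Sigma$, then $t=\Sigma/\ell$ and Lemma 3(3) give $c^-\ge c^++\Sigma/4$. Both contradict Step 2.

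So $u\ne0$ and $t_u\ell<\Sigma$. Now $t=t_u$ gives $c^-\ge J(u)$. Hence $u^-:=t_u\star u$ satisfies $t_{u^-}=1$ and $I(u^-)=J(u^-)=c^->0$.

**Step 4: both minimizers have full mass.** Let $u$ be $u^+$ or $u^-$, and suppose, say, that $\|u_1\|_2<a_1$. Choose $z=(z_1,0)$ with $\|z_1\|_2^2=a_1^2-\|u_1\|_2^2$. For $0<\delta\le1$ put $v=u\oplus(\delta\star z)\in\mathcal D$. By Lemmas 1 and 3(1),
$$
\phi_v(t)\le\phi_u(t)+\phi_z(\delta t)<\phi_u(t)\qquad\text{for }0<t\le s_z/\delta .
$$

If $u=u^+$, then for small $\delta$ we get $A(v)\le A(u)+\delta A(z)<R$ and $I(v)<c^+$. This is impossible.

If $u=u^-$, note that $t_v<A(v)/B(v)\le(A(u)+A(z))/B(u)$, a bound independent of $\delta$. For small $\delta$ we get $J(v)=\phi_v(t_v)<\phi_u(t_v)\le c^-$. This is also impossible.

Thus $u^\pm\in\mathcal T$. Since $\mathcal P^-=\{u\in\mathcal T:t_u=1\}$, it follows that $m^\pm=c^\pm$.

**Step 5: conclusion.** The set $V$ is open in $\mathcal T$, so every minimizer of $I$ on $V$ solves (1).

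By Lemma 3(2), the functional $J(u)=\frac12t_uA(u)-\frac14t_u^2B(u)-t_u^qC(u)$ is $C^1$ on $\mathcal T$. When we differentiate it, the derivative of $t_u$ is multiplied by $\phi_u'(t_u)=0$. As $t_{u^-}=1$, we get $dI(u^-)=dJ(u^-)=0$ on the tangent space of $\mathcal T$. So $u^-$ solves (1). Both $u^+$ and $u^-$ are positive by (F3).

By the Pohozaev identity, any solution $u$ has $t_u=1$ or $s_u=1$. In the first case $I(u)>0$, and in the second $u\in V$. So the ground states are exactly the minimizers on $V$.

Finally, the mountain pass level is at least $m^-$ by Lemma 3(4). The path $t\mapsto t\star u^-$, from $t=s_{u^-}$ to a large value of $t$, shows that it equals $m^-$. ∎

## 4. Small masses: proof of (c) and (d)

Note that $\kappa\to0$ as $a\to0$.

### Proof of (c)

*Symmetry.* Let $u$ be a ground state. By (F2), $u^*$ is one too, and equality holds in the rearrangement inequalities. The radial profile of $u^*$ is positive and solves an analytic system of ODEs on $(0,\infty)$. So the profile of $u_1^*$ is analytic and nonconstant, and $\nabla u_1^*\neq0$ a.e.

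By (F5), after a translation, $|u_1|=u_1^*$ and then $|u_2|=u_2^*$. Each $u_i$ is continuous and never vanishes, so it has constant sign.

*Convergence.* Let $u$ be a symmetric ground state. By (3), $0>\frac14A(u)-\kappa A(u)^q$, so $A(u)\to0$. We treat $u_1$; the argument for $u_2$ is the same. Write
$$
u_1=(L_1/\alpha_1)^{1/q}f_a(\sqrt{L_1}\,\cdot\,),\qquad z=(L_1/\alpha_1)^{1/q}w(\sqrt{L_1}\,\cdot\,),\qquad \nu=\frac{L_1a_1^2}{\|w\|_2^2}\to0 .
$$
A change of variables gives
$$
\|f_a\|_2=\|w\|_2,\qquad \|\nabla u_1\|_2^2=\nu\|\nabla f_a\|_2^2,\qquad \alpha_1\|u_1\|_p^p=\nu\|f_a\|_p^p .
$$
The same relations hold between $z$ and $w$, and $\|z\|_2=a_1$. So $(z,u_2)\in V$ for small $a$, and minimality gives
$$
I(u)\le I(z,u_2)\le\nu E(w)+I(0,u_2).
$$
On the other hand,
$$
I(u)=\nu E(f_a)+I(0,u_2)-\frac14\int(\mu_1u_1^2+2\beta u_2^2)\,u_1^2 .
$$
By the Hölder and Sobolev inequalities, the last integral is $O\big(A(u)\|\nabla u_1\|_2^2\big)$. Comparing and dividing by $\nu$, we obtain
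$$
E(f_a)\le E(w)+o(1)\|\nabla f_a\|_2^2 .
$$
Since $q<1$, the Gagliardo–Nirenberg inequality shows that $f_a$ is bounded in $H^1$. By (F4), $E(f_a)\to E(w)$.

Let $f$ be any weak limit point of $f_a$. By (F2), the convergence is strong in $L^p$, so $E(f)\le E(w)<0$. With $\sigma=\|w\|_2/\|f\|_2\ge1$,
$$
E(w)\le E(\sigma f)\le\sigma^2E(f)\le\sigma^2E(w).
$$
Thus $\sigma=1$, and $f=w$ by (F4). Finally, $E(f_a)\to E(w)$ gives $\|\nabla f_a\|_2\to\|\nabla w\|_2$. Hence $f_a\to w$ in $H^1$. ∎

### Proof of (d)

*The level.* Let $v$ be the dilate of $u^-$ with $A(v)=\Sigma$. Then $B(v)\le\Sigma$ and $C(v)\le\kappa\Sigma^q\to0$. Moreover,
$$
\frac\Sigma4>m^-=J(v)\ge I(v)=\frac\Sigma4+\frac{\Sigma-B(v)}4-C(v).
$$
Hence $m^-\to\Sigma/4$ and $B(v)\to\Sigma$. Since $t_v<A(v)/B(v)$ is bounded, $m^-=\phi_v(t_v)=g(t_v\Sigma)+o(1)$. This forces $t_v\to1$. As $u^-=t_v\star v$, we conclude that
$$
A(u^-)\to\Sigma,\qquad B(u^-)\to\Sigma .
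$$

*The profile.* The function $\rho=|u^-|$ is radial and nonincreasing. By Hardy's inequality,
$$
B(u^-)\le M\int\rho^4\le M\,A(u^-)\,\sup_{r>0}\big(r\rho(r)\big)^2 .
$$
So for small $a$ there is $\varepsilon_a>0$ with $\varepsilon_a\rho(\varepsilon_a)\ge\frac12M^{-1/2}$.

Put $z_a=\varepsilon_au^-(\varepsilon_a\,\cdot\,)$. This scaling preserves $A$ and $B$, and $|z_a|\ge\frac12M^{-1/2}$ on the unit ball. Along a subsequence, $z_a$ therefore converges weakly in $D^{1,2}$ and a.e. to some $z\ne0$, and $A(z_a-z)\to\ell$. Lemma 2 and (2) give
$$
\Sigma=A(z)+\ell,\qquad \Sigma^2\le A(z)^2+\ell^2 .
$$
Since $A(z)>0$, this forces $\ell=0$. So $z_a\to z$ strongly, and $A(z)=B(z)=\Sigma$.

All three inequalities in (2) are now equalities for $z$. The second gives $|z|=M^{-1/2}U_{\varepsilon_0}$, by (F1). Write $z=|z|e$, so that $|\nabla z|^2=|\nabla|z||^2+|z|^2|\nabla e|^2$. The third equality shows that $e$ is constant, and the first that $F(e)=M$. ∎

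This completes the proof of the Theorem.

## 5. A by-product for $3\le p<4$

The same argument gives the existence and small-mass statements of [LYZ, Theorems 1.4 and 1.5]. We do not treat the nonexistence results of [LYZ], or its limits at critical or infinite mass.

**Proposition.** *Let $3\le p<4$. If $p=3$, assume $\alpha_ia_i<\|w\|_2$ for $i=1,2$. Suppose that either $\beta$ is large, depending on the other data, or $\beta>\bar\mu$ and $a$ is small. Then (1) has a positive ground state. For $\beta>\bar\mu$, all ground states satisfy (d), up to a translation and signs.*

*Proof.* Now $1\le q<2$, and $C\le\kappa A^q$ on $\mathcal D$ with $\kappa=\frac Gp\max_i\alpha_ia_i^{4-p}$. For $p=3$ we have $G=3/(2\|w\|_2)$ by [We], so $\kappa<\frac12$. In all cases $\phi_u'(0)>0$ and $\phi_u''<0$. Thus $\phi_u$ has a single critical point $t_u$, and parts 2 and 3 of Lemma 3 hold with $c^+:=0$.

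For small $\varepsilon$, (5) gives $W\in\mathcal D$, $t_W<2$ and
$$
\phi_W(t)\le g(t\Sigma)-c\,t^q\varepsilon^{4-p}+O(\varepsilon^2)<\Sigma/4\qquad(0<t\le2).
$$
So $c^-<\Sigma/4=S^2/(4M)$. Step 3, with $R:=1$, yields a symmetric minimizer $u$ of $J$ with $t_u=1$.

If one component of $u$ vanished, we would have
$$
c^-=J(u)\ge\max_{y>0}\Big(\frac y2-\frac{\bar\mu y^2}{4S^2}-\kappa y^q\Big).
$$
The right side is positive, is independent of $\beta$, and tends to $S^2/(4\bar\mu)$ as $a\to0$. We have $M\ge\beta/2$, and $M>\bar\mu$ when $\beta>\bar\mu$. So either hypothesis contradicts $c^-<S^2/(4M)$.

As in Step 5, $u$ is therefore a positive solution of the differential equations in (1), with $\lambda_i=0$ if $\|u_i\|_2<a_i$. In that case $u_i$ would be superharmonic. Then $u_i\ge c|x|^{-2}$ for $|x|\ge1$, contradicting $u_i\in L^2$. Hence $u\in\mathcal T$ and $c^-=m^-$.

By the Pohozaev identity, the ground states are exactly the minimizers of $J$ on $\mathcal T$ with $t_u=1$. For any of them,
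$$
c^-\le\phi_{u^*}(t_{u^*})\le\phi_u(t_{u^*})\le c^- .
$$
So $t_{u^*}=1$, and $u^*$ is also a ground state. The symmetry argument and the proof of (d) in Section 4 now apply unchanged. ∎
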